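\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}

\def\J#1#2#3{ \left\{ #1,#2,#3 \right\} }
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}

\begin{document}

\title[A Connes--Haagerup theorem for triple derivations]{A Connes--Haagerup theorem for triple derivations on C$^*$-algebras and JB$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a unital C$^*$-algebra is amenable for its Jordan triple product if and only if it is nuclear and each of its non-zero quotients has a tracial state. A unital JB$^*$-algebra is amenable in this sense if and only if its universal C$^*$-algebra has these two properties and its spin quotients have bounded dimension.
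\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The theory of derivations on operator algebras is concerned with recognising derivations and with describing them. For a C$^*$-algebra and a Banach bimodule, the first task was completed by J.R. Ringrose, R. Kadison and B.E. Johnson: derivations are continuous \cite{Rin}, and local derivations are derivations \cite{Kad,John01}. The central result on the second task is due to A. Connes \cite{Con} and U. Haagerup \cite{Haa83}. It says that a C$^*$-algebra is amenable if and only if it is nuclear. By a theorem of F. Gourdeau \cite{Gou}, amenability means that every bounded derivation into a Banach bimodule is a pointwise limit of inner derivations implemented by a bounded net.\smallskip

Both tasks make sense for the triple product $\J abc=\frac12(ab^*c+cb^*a)$, and more generally for a JB$^*$-triple $E$. A \emph{Banach triple $E$-module} is a Banach space $X$ with bounded products which make the split null extension $E\oplus X$ a complex Jordan triple. Every JB$^*$-triple containing $E$ is an example. Modules such as $E^*$, for which derivations are taken to be conjugate linear in \cite{PeRu,HoPeRu}, are included by passing to the conjugate space. A \emph{triple derivation} is a linear map $D:E\to X$ with
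$$D\J abc=\J{Da}bc+\J a{Db}c+\J ab{Dc}.$$
It is \emph{inner} if it is a finite sum $\sum_i\delta(a_i,x_i)$, where $a_i\in E$, $x_i\in X$ and
$$\delta(a,x)(c)=\J axc-\J xac.$$
It is \emph{approximately inner} if it is the pointwise norm limit of a net of inner triple derivations.\smallskip

Much is known about recognising triple derivations. Automatic continuity was settled by A.M. Peralta and B. Russo \cite{PeRu}. Continuous local triple derivations were shown to be triple derivations by M. Mackey for JBW$^*$-triples \cite{Mack}, and by M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es and Peralta for unital C$^*$-algebras and JB$^*$-algebras \cite{BFGP}. The case of an arbitrary JB$^*$-triple followed in \cite{BFP}.\smallskip

Results on innerness concern finite dimensional algebras or particular modules. N. Jacobson proved that derivations from a finite dimensional semisimple Jordan algebra into its modules are inner \cite{Jac51}. H. Upmeier determined the JBW-algebras all of whose derivations are inner, and found that spin factors of unbounded dimension are the obstruction \cite{Upm}. T.J. Barton and Y. Friedman proved that every triple derivation $E\to E$ is approximately inner \cite{BarFri}; see also \cite{HoMarPeRu}. The dual module was studied by T. Ho, Peralta and Russo \cite{HoPeRu}. For the predual of a von Neumann algebra, R. Pluta and Russo showed that norm density of the inner triple derivations forces the algebra to be finite \cite{PlRu}. The general question is among those raised in the introduction of \cite{HoPeRu} (see also the survey \cite{Rus}).

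\begin{problem}\label{pr approx}
When is every bounded triple derivation from $E$ into a Banach triple module approximately inner?
\end{problem}

Asking for exact innerness in all dual modules would exclude even $C[0,1]$ (Remark \ref{r exact}), so we follow Gourdeau. An inner triple derivation has \emph{weight at most $C$} if it can be written as $\sum_i\delta(a_i,x_i)$ with $\sum_i\|a_i\|\,\|x_i\|\le C$. We call $E$ \emph{ternary amenable} if every bounded triple derivation from $E$ into a Banach triple module is the pointwise norm limit of a net of inner triple derivations of bounded weight.

\begin{problem}\label{pr amen}
Which C$^*$-algebras and JB$^*$-algebras are ternary amenable?
\end{problem}

We solve Problem \ref{pr amen} for all unital JB$^*$-algebras. Nuclearity is not the whole answer. A unital C$^*$-algebra has the \emph{QTS property} if each of its non-zero quotients has a tracial state. We show that \emph{a unital C$^*$-algebra is ternary amenable if and only if it is nuclear and has the QTS property} (Theorem \ref{t Cstar}). By a theorem of N. Ozawa \cite{Oza}, these are exactly the unital C$^*$-algebras which are symmetrically amenable in the sense of Johnson \cite{John96}. A unital JB$^*$-algebra is ternary amenable if and only if its universal C$^*$-algebra is nuclear, has the QTS property, and the spin quotients of the JB$^*$-algebra have bounded dimension (Theorem \ref{t JB}). The same theorems solve Problem \ref{pr approx} for unital algebras whose associative envelope is nuclear: the QTS property is then the only obstruction. In particular, the Barton--Friedman theorem fails for modules over the Cuntz algebras.\smallskip

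The difficulty is that a Jordan module need not come from an associative bimodule, so an approximate diagonal cannot be applied to it directly. We first make the bidual of the module into a Jordan module over the bidual of the algebra. After a summand of bounded rank is removed, the bidual algebra has enough matrix units to turn the module into the symmetric part of an associative bimodule. Johnson's symmetric diagonals are applied there, and we return to the original module by convexity. General JB$^*$-triples are not covered by these arguments.

\section{Ternary amenability of unital C$^*$-algebras}

Throughout, $J$ is a unital JB$^*$-algebra, with triple product
$$\J abc=(a\circ b^*)\circ c+(c\circ b^*)\circ a-(a\circ c)\circ b^*.$$
The auxiliary results are proved in this generality because they are needed again in Section 3. We refer to \cite{HS,Jac68} for Jordan algebras and to \cite{Loos} for the Peirce calculus of Jordan triples.\smallskip

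A \emph{Banach Jordan $J$-module} is a Banach space $X$ with a bounded bilinear action $M_ax=a\circ x$ such that the split null extension $J\oplus X$ is a Jordan algebra. Equivalently \cite[\S II.5]{Jac68}, for all $a,b,c\in J$,
\begin{gather}
[M_a,M_{b\circ c}]+[M_b,M_{c\circ a}]+[M_c,M_{a\circ b}]=0,\label{eq m1}\\
\begin{split}
M_aM_bM_c+M_cM_bM_a&+M_{(a\circ c)\circ b}\\
&=M_{a\circ b}M_c+M_{b\circ c}M_a+M_{c\circ a}M_b.
\end{split}\label{eq m2}
\end{gather}
The module is \emph{unital} if $M_1$ is the identity. It has \emph{bound $K\geq 1$} if $\|M_a\|\le K\|a\|$ for all $a$. We write $U_a=2M_a^2-M_{a^2}$.

The \emph{inner Jordan derivations} are the finite sums of the maps
$$\partial(a,x)(c)=a\circ(x\circ c)-x\circ(a\circ c)\qquad(a,c\in J,\ x\in X).$$
Weight, approximate innerness and \emph{Jordan amenability} are defined as in the introduction, with $\partial$ in place of $\delta$. Note that $\|\partial(a,x)\|\le 2K^2\|a\|\,\|x\|$. If the action comes from an associative bimodule, then
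\begin{equation}\label{eq assoc}
\partial(a,x)(c)=\tfrac14\,[[a,x],c].
\end{equation}
We shall often use that a Jordan derivation which kills a projection $e$ commutes with $U_e$.

\begin{remark}\label{r exact}{\rm
Let $X=\ell_\infty(\{(s,t)\in[0,1]^2:s\neq t\})$. This is a dual $C[0,1]$-bimodule, with $a$ acting by $a(s)$ on the left and by $a(t)$ on the right. If the derivation $Da=a(s)-a(t)$ were an inner Jordan derivation, \eqref{eq assoc} would give
$$1=\sum_{i=1}^n(a_i(s)-a_i(t))\,x_i(s,t)\qquad (s\neq t)$$
with $a_i\in C[0,1]$ and $x_i\in X$. This fails as $t\to s$.}
\end{remark}

We begin with a uniform version of Jacobson's theorem.

\begin{lemma}\label{l Jac}
Let $F$ be a finite dimensional JB$^*$-algebra and let $K\geq1$. There is a constant $C(F,K)$ such that every derivation $D$ from $F$ into a Banach Jordan module with bound $K$ is inner, of weight at most $C(F,K)\|D\|$.
\end{lemma}

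\begin{proof}
The algebra $F$ is semisimple and its universal multiplication algebra is finite dimensional. So $D(F)$ generates a finite dimensional submodule, and $D$ is inner by \cite{Jac51} (see also \cite[Chapter VIII]{Jac68}). If there were no uniform constant, there would be derivations $D_n:F\to X_n$ of norm one which are not of weight at most $n$. Then $(D_n)_n$ would be a non-inner derivation into the $\ell_\infty$-sum of the modules $X_n$.
\end{proof}

The next lemma reduces triple derivations to Jordan derivations. The normalisation at the unit is the one used in \cite{HoMarPeRu,BFGP}.

\begin{lemma}\label{l triple}
$J$ is ternary amenable if and only if it is Jordan amenable. Likewise, all bounded triple derivations from $J$ into Banach triple modules are approximately inner if and only if all bounded Jordan derivations from $J$ into Banach Jordan modules are approximately inner.
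\end{lemma}

\begin{proof}
In a unital Jordan $^*$-algebra,
\begin{equation}\label{eq delta}
\delta(a,x)=M_{a\circ x^*-x\circ a^*}+\partial(a,x^*)+\partial(a^*,x).
\end{equation}
Consequently
\begin{equation}\label{eq delta2}
\partial(a,x)+\partial(a^*,x^*)=\delta(a,x^*)+\delta(1,a\circ x).
\end{equation}

Assume the Jordan property, and let $D:J\to X$ be a bounded triple derivation. Let $X=X_2\oplus X_1\oplus X_0$ be the Peirce decomposition for the tripotent $1$, and write $D1=\xi_2+\xi_1+\xi_0$. From $D1=2\J11{D1}+\J1{D1}1$ we get $\xi_0=0$ and $\J1{\xi_2}1=-\xi_2$. Hence $D'=D+\delta(1,\frac12\xi_2+2\xi_1)$ kills $1$, and so takes values in $X_2$.

The Peirce space $J\oplus X_2$ is a unital Jordan $^*$-algebra for $u\circ v=\J u1v$ and $u^*=\J1u1$, and these operations induce its triple product. The map $D':J\to X_2$ is a Jordan $^*$-derivation. Choose inner Jordan derivations $\partial_\lambda\to D'$. The maps $c\mapsto\frac12(\partial_\lambda(c)+\partial_\lambda(c^*)^*)$ also converge to $D'$. By \eqref{eq delta2} they are inner triple derivations, and their weights are bounded if those of $\partial_\lambda$ are.

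Conversely, assume the triple property, and let $D:J\to X$ be a bounded Jordan derivation. By Lemma \ref{l Jac} we may suppose that $D1=0$. Replacing $X$ by $U_1X$, we may also suppose that $X$ is unital. Put $X'=X\oplus\overline X$, with
$$a\circ(x,\overline y)=(a\circ x,\overline{a^*\circ y}),\qquad (x,\overline y)^*=(y,\overline x).$$
Then $J\oplus X'$ is a Jordan $^*$-algebra, so $X'$ is a triple module. The map $D'a=(Da,\overline{D(a^*)})$ is a Jordan $^*$-derivation, hence a triple derivation. Choose inner triple derivations $\delta_\lambda\to D'$. By \eqref{eq delta}, $\delta_\lambda$ is the sum of multiplication by $\delta_\lambda(1)$ and an inner Jordan derivation of comparable weight. Since $\delta_\lambda(1)\to0$, it remains to project onto $X$.
\end{proof}

We now pass to biduals. Every bounded operator $J\to J^*$ is weakly compact \cite{CIL,ChuMel}. Equivalently, for every bounded bilinear form $V$ on $J\times J$, the iterated weak$^*$ limit
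\begin{equation}\label{eq Arens}
(m,n)\mapsto\lim_{a\to m}\lim_{b\to n}V(a,b)
\end{equation}
is separately weak$^*$-continuous on $J^{**}\times J^{**}$. There is no such statement for general trilinear forms, so the order of the limits in the next proof matters.

\begin{proposition}\label{p bidual}
Let $X$ be a Banach Jordan $J$-module and put $N=J^{**}$, $Y=X^{**}$. For $m\in N$ and $y\in Y$ define $M_my=w^*\hbox{-}\lim_{a\to m}M_a^{**}y$, where $a\in J$. Then $Y$ is a Banach Jordan $N$-module. If $D:J\to X$ is a bounded derivation, then $D^{**}:N\to Y$ is a derivation.
\end{proposition}

\begin{proof}
For $a\in J$ the operator $M_a$ is weak$^*$-continuous on $Y$, and \eqref{eq m1} and \eqref{eq m2} hold on $Y$ for $a,b,c\in J$. Let $T$ be a weak$^*$-continuous operator on $Y$. For $y\in Y$ and $\varphi\in X^*$, the form $\langle M_mTM_ny,\varphi\rangle$ is of the type \eqref{eq Arens}. Therefore
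\begin{equation}\label{eq sep}
(m,n)\mapsto M_mTM_ny\ \hbox{ is separately weak$^*$-continuous.}
\end{equation}
The product of $N$ is also separately weak$^*$-continuous. So \eqref{eq m1} extends to $N$, one variable at a time.

For \eqref{eq m2}, first keep $b\in J$. By \eqref{eq sep} with $T=M_b$ and with $T$ the identity, the identity extends to all $a,c\in N$. Now fix $a,c\in N$ and $y\in Y$. Applying \eqref{eq sep} to the vectors $M_cy$ and $M_ay$, we see that $M_aM_bM_cy$ and $M_cM_bM_ay$ depend weak$^*$-continuously on $b\in N$. So do the remaining terms. Hence \eqref{eq m2} holds on $N$.

Finally, $\langle M_mD^{**}n,\varphi\rangle$ is also of the type \eqref{eq Arens}. Thus the identity $D^{**}(m\circ n)=M_mD^{**}n+M_nD^{**}m$ extends from $J$ to $N$.
\end{proof}

We split the bidual into two parts. The first is handled by finite dimensional subalgebras. Call a JB$^*$-algebra \emph{elementary with fibre} $F=\bigoplus_kF_k$ if it is a finite direct sum $\bigoplus_kZ_k\otimes F_k$, where each $Z_k$ is a commutative von Neumann algebra and each $F_k$ is a finite dimensional JB$^*$-algebra.

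\begin{lemma}\label{l elem}
Let $G$ be elementary with fibre $F$, and let $Y$ be a unital Banach Jordan $G$-module with bound $K$. Every bounded derivation $D:G\to Y$ is a pointwise limit of inner derivations of weight at most $C\|D\|$, where $C$ depends only on $F$ and $K$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be orthogonal projections in $\bigoplus_kZ_k$ with sum $1$. Regard $F$ as the subalgebra $\bigoplus_k1\otimes F_k$. The subalgebras $\sum_je_j\circ F$ form a directed family with norm dense union. So it suffices to find an inner derivation, of the stated weight, which agrees with $D$ on $F$ and on each $e_j$.

Let $Y_{jk}$ be the Peirce spaces of $Y$. The derivation identity gives $De_j=\sum_{k\neq j}\xi_{jk}$, with $\xi_{jk}\in Y_{jk}$ and $\xi_{kj}=-\xi_{jk}$. Thus $\partial(e_j,De_j)(e_k)$ equals $\frac14\xi_{jk}$ if $j\ne k$, and $-\frac14De_k$ if $j=k$. Hence
$$\partial_1=-2\sum_j\partial(e_j,De_j)$$
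agrees with $D$ on every $e_k$. It is the average of $-2\partial(s,Ds)$ over the symmetries $s=\sum_j\pm e_j$, so it has weight at most $2\|D\|$.

The $e_j$ are central and are killed by $D-\partial_1$. So $D-\partial_1$ takes values in the closed submodule $Y^0=\bigoplus_jY_{jj}$. By Lemma \ref{l Jac}, it agrees on $F$ with an inner derivation $\partial_2$ whose coefficients lie in $F$ and $Y^0$, and whose weight is at most $C(F,K)(1+4K^2)\|D\|$. For $a\in G$ and $y\in Y^0$, the Peirce rules give $\partial(a,y)(e_j)=0$. Therefore $\partial_1+\partial_2$ is as required.
\end{proof}

The second part of the bidual is handled by matrix units. Let $\cM$ be a unital C$^*$-algebra with an involutory $^*$-antiautomorphism $t$. For any space with a linear involution $t$, we denote by $H(\cdot)$ its set of fixed points. A \emph{frame} in $\cM$ consists of two systems of matrix units $(f_{ij})_{i,j\le5}$ and $(g_{ij})_{i,j\le4}$, one of which may be zero, such that
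$$f_{ij}^t=f_{ij}^*=f_{ji},\qquad g_{ij}^t=g_{ij}^*=g_{ji},\qquad\sum_if_{ii}+\sum_ig_{ii}=1.$$
Two systems are needed in order to treat all large matrix sizes at once. We put $e_i=f_{ii}+g_{ii}$ for $i\le4$ and $e_5=f_{55}$. We denote by $F_0$ the finite dimensional subalgebra of $H(\cM)$ spanned by the elements $f_{ij}+f_{ji}$ and $g_{ij}+g_{ji}$.

The following proposition adapts Jacobson's coordinatization theorem to idempotents of unequal size. Its last assertion is in the spirit of Martindale's extension theorem \cite{Mar}.

\begin{proposition}\label{p coord}
Suppose that $\cM$ has a frame, and let $Y$ be a unital Banach Jordan module over $N=H(\cM)$. There is a unital Banach $\cM$-bimodule $Z$, with a bounded linear involution satisfying $(r\zeta s)^t=s^t\zeta^tr^t$, such that $Y$ is isomorphic to $H(Z)$ as a Banach Jordan module. Every bounded derivation $D:N\to Y$ with $D(F_0)=0$ extends to a bounded associative derivation $\cM\to Z$.
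\end{proposition}

\begin{proof}
Put $v_i=f_{i1}+g_{i1}$ for $i\le4$, $v_5=f_{51}$, $R_0=e_1\cM e_1$ and $f=f_{11}$. The map $x\mapsto(v_i^*xv_j)_{ij}$ identifies $\cM$ with $qM_5(R_0)q$, where $q=\operatorname{diag}(1,1,1,1,f)$. Under this identification $t$ becomes $(x_{ij})\mapsto(x_{ji}^t)$.

Let $\cJ=N\oplus Y$, with Peirce spaces $\cJ_{ij}$ relative to $e_1,\dots,e_5$. Put $\cJ^{(i)}=U_{1-e_i}\cJ$.\smallskip

\emph{Step 1: the corner $\cJ^{(5)}$.} Jacobson's strong coordinatization theorem \cite[Chapter III]{Jac68}, \cite[\S2.8]{HS} says the following. Let a unital Jordan algebra have orthogonal idempotents $e_1,\dots,e_4$ with sum $1$, and elements $u_j$ in the $(1,j)$ Peirce spaces with $u_j^2=e_1+e_j$ ($j=2,3,4$). Then it is isomorphic to $H(M_4(R))$ for a unital associative algebra $R$ with involution, by a map sending $e_i$ to $E_{ii}$ and $u_j$ to $E_{1j}+E_{j1}$. We apply this to $\cJ^{(5)}$ with $u_j=v_j+v_j^*$, and obtain an isomorphism $\Phi_5:\cJ^{(5)}\to H(M_4(R))$.

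Write $x[ij]=xE_{ij}+x^tE_{ji}$ for $i\neq j$, and identify $R$ with $\cJ_{12}$ through $x\mapsto\Phi_5^{-1}(x[12])$. The operators $U_s$, with $s$ a transposition matrix, permute the indices. Moreover,
$$2\,x[12]\circ y[23]=(xy)[13],\qquad 2\,x[12]\circ1[12]=(x+x^t)(E_{11}+E_{22}),$$
and $2\,(xE_{11})\circ1[12]=x[12]$ when $x=x^t$. Hence the product and involution of $R$, and the entries of $\Phi_5^{\pm1}$, are given by fixed Jordan polynomials with coefficients in $F_0$. In particular they are continuous.

The same formulas hold in $N$, and $Y$ is an ideal of $\cJ$ with zero square. It follows that $R=R_0\oplus R_1$, where $R_1=Y\cap \cJ_{12}$ is a closed $t$-invariant ideal with zero square. Also $\Phi_5$ is the identity on $N\cap\cJ^{(5)}$, and it carries $Y\cap\cJ^{(5)}$ onto $H(M_4(R_1))$. Put
$$\cA=qM_5(R)q=\cM\oplus Z,\qquad Z=qM_5(R_1)q.$$

\emph{Step 2: extension to $\cJ$.} For $i\ne j$ in $\{1,\dots,5\}$ consider the symmetry
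$$s_{ij}=1-f_{ii}-f_{jj}+f_{ij}+f_{ji}\in F_0.$$
We write $\sigma_{ij}$ for the involutory automorphism $U_{s_{ij}}$, both on $\cJ$ and on $H(\cA)$. The two actions agree on $N$. In both algebras the following hold.
\begin{enumerate}[{\rm (a)}]
\item $\sigma_{ij}$ is the identity on the range of $U_{1-e_i-e_j}$, by the Peirce rules.
\item For $i\le4$, $\sigma_{i5}$ maps the range of $U_{1-e_i}$ into that of $U_{1-e_5}$, because $\sigma_{i5}(1-e_i)\le1-e_5$.
\item For distinct $i,j\le4$, we have $\sigma_{j5}=\sigma_{ij}\sigma_{i5}\sigma_{ij}$, by the fundamental formula.
\item For distinct $i,j\le4$, $\sigma_{ij}$ acts on the range of $U_{1-e_5}$ as $U_{s_{ij}-e_5}$. Hence it commutes with $\Phi_5$.
\end{enumerate}
For $i\le4$ define $\Phi_i=\sigma_{i5}\Phi_5\sigma_{i5}$ on $\cJ^{(i)}$, which is possible by (b). This is an isomorphism onto $U_{1-e_i}H(\cA)$, and it is the identity on $N\cap \cJ^{(i)}$. So it preserves Peirce spaces.

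By (a), $\Phi_i=\Phi_5$ on $\cJ^{(i)}\cap\cJ^{(5)}$. If $i,j\le4$ are distinct and $x\in\cJ^{(i)}\cap\cJ^{(j)}$, then (c), (d) and (a) give
$$\Phi_jx=\sigma_{ij}\sigma_{i5}\sigma_{ij}\Phi_5\sigma_{ij}\sigma_{i5}\sigma_{ij}x=\sigma_{ij}\Phi_i\sigma_{ij}x=\Phi_ix.$$
The five maps therefore combine to a bicontinuous linear bijection $\Phi:\cJ\to H(\cA)$. Any two Peirce spaces involve at most four indices, so they lie in a common subalgebra $\cJ^{(i)}$. Hence $\Phi$ is a Jordan isomorphism. It is the identity on $N$ and maps $Y$ onto $H(Z)$.\smallskip

\emph{Step 3: derivations.} The map $\alpha(m+y)=m+y+Dm$ is a bounded automorphism of $\cJ$ which fixes $F_0$ pointwise. By the formulas of Step 1, its restriction to $\cJ_{12}$ is an automorphism $\alpha_0$ of $R$ commuting with $t$. It fixes $f$, since $f[12]\in F_0$. Also $\alpha_0$ is the identity on $R_1$ and modulo $R_1$.

Applied entrywise, $\alpha_0$ gives an automorphism $\widehat\alpha$ of $\cA$ with $\Phi\alpha=\widehat\alpha\Phi$ on $\cJ^{(5)}$. Both $\alpha$ and $\widehat\alpha$ commute with each $\sigma_{i5}$, so this equality holds on all of $\cJ$. Since $Z^2=0$, the map $r\mapsto\widehat\alpha(r)-r$ is a bounded derivation $\cM\to Z$. It extends $\Phi D$.
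\end{proof}

The next lemma converts associative commutators into inner Jordan derivations.

\begin{lemma}\label{l comm}
In the setting of Proposition \ref{p coord} there is a constant $C$ with the following property. For $r\in\cM$ and $\zeta\in Z$ there are finitely many $h_k\in H(\cM)$ and $\eta_k\in H(Z)$ such that
$$[r,\zeta]-[r,\zeta]^t=\sum_k[h_k,\eta_k],\qquad\sum_k\|h_k\|\,\|\eta_k\|\le C\|r\|\,\|\zeta\|.$$
\end{lemma}

\begin{proof}
We may assume that $r\in e_i\cM e_j$ and $\zeta\in e_kZe_l$.

If $(k,l)\neq(j,i)$, each of $r\zeta$ and $\zeta r$ lies in some $e_aZe_b$ with $a\ne b$. For $w$ in such a space, $w-w^t=[e_a,w+w^t]$.

If $(k,l)=(j,i)$ and $i\neq j$, then $[r,\zeta^t]=[r^t,\zeta]=0$. Hence
$$[r,\zeta]-[r,\zeta]^t=[r+r^t,\zeta+\zeta^t].$$

Finally, suppose that all four indices equal $i$. The frame contains a partial isometry $v$, or a sum of two, with $vv^*=e_i$ and $v^*v\le e_n$ for some $n\neq i$. Then
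$$[r,\zeta]=[rv,v^*\zeta]+[v^*,\zeta rv],$$
and both terms fall under the preceding case.
\end{proof}

We use Ozawa's theorem \cite[Theorem 2]{Oza} in the following form. A unital C$^*$-algebra $B$ is nuclear and has the QTS property if and only if it is symmetrically amenable. The latter means that there is a net $d_\lambda$ in the algebraic tensor product $B\otimes B$, bounded in the projective norm and invariant under the flip, such that $\mu(d_\lambda)\to1$ and $\|b\cdot d_\lambda-d_\lambda\cdot b\|\to0$ for all $b\in B$. Here $\mu(x\otimes y)=xy$ and $a\cdot(x\otimes y)\cdot b=ax\otimes yb$. Nuclearity and the QTS property both pass to quotients.

\begin{proposition}\label{p suff}
Let $z$ be a central projection of $N=J^{**}$. Assume that:
\begin{enumerate}[{\rm (i)}]
\item $(1-z)N=H(\cM)$, where $\cM$ has a frame, and $(1-z)J$ is contained in a nuclear unital C$^*$-subalgebra $B\subseteq\cM$ with the QTS property;
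\item every finite subset of $zN$ lies in a unital elementary subalgebra of $zN$.
\end{enumerate}
Then every bounded derivation from $J$ into a Banach Jordan module is approximately inner. If the fibres in {\rm (ii)} can be chosen from a finite list, then $J$ is Jordan amenable.
\end{proposition}

\begin{proof}
Let $D:J\to X$ be a bounded derivation and put $Y=X^{**}$. By Proposition \ref{p bidual} and Lemma \ref{l Jac}, there is an inner derivation $\partial_0:N\to Y$ such that $D_1=D^{**}-\partial_0$ vanishes on $\CC z+F_0$. Then $D_1$ maps $zN$ into the unital $zN$-module $U_zY$. Similarly, it maps $(1-z)N$ into $U_{1-z}Y$. By the Peirce rules, an inner derivation with coefficients in one of these two parts vanishes on the other summand of $N$.

Fix a finite set $S\subset J$ and $\varepsilon>0$. By (ii) and Lemma \ref{l elem}, we can approximate $D_1$ on $zS$ by an inner derivation with coefficients in $zN$ and $U_zY$. If the fibres come from a finite list, its weight is bounded independently of $S$ and $\varepsilon$.

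For the other summand, Proposition \ref{p coord} lets us write $U_{1-z}Y=H(Z)$ and extend $D_1|_{(1-z)N}$ to a bounded derivation $\Delta:\cM\to Z$. Let $d_\lambda=\sum_ia_i\otimes b_i$ be a symmetric approximate diagonal of $B$, with $\sum_i\|a_i\|\,\|b_i\|$ bounded in $\lambda$. For $c\in B$, both
$$\sum_i(ca_i\otimes b_i-a_i\otimes b_ic)\quad\hbox{and}\quad\sum_i(a_ic\otimes b_i-a_i\otimes cb_i)$$
tend to $0$, and both $\sum_ia_ib_i$ and $\sum_ib_ia_i$ tend to $1$. Apply $x\otimes y\mapsto\Delta(x)y$ to the first tensor and $x\otimes y\mapsto y\Delta(x)$ to the second. Adding the results, we obtain
$$[w_\lambda,c]\to\Delta(c),\qquad\hbox{where}\quad w_\lambda=\tfrac12\sum_i[\Delta(a_i),b_i].$$
If $c\in(1-z)J$, then $c$ and $\Delta(c)$ are fixed by $t$. Therefore
$$\left[\tfrac12(w_\lambda-w_\lambda^t),c\right]\to D_1c.$$
By Lemma \ref{l comm} and \eqref{eq assoc}, the maps on the left are inner Jordan derivations $(1-z)N\to U_{1-z}Y$ of bounded weight.

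Adding the three contributions gives an inner derivation $\partial':N\to Y$ with $\|\partial'c-Dc\|<\varepsilon$ for $c\in S$. Let it have weight at most $C$. Under the last hypothesis of the proposition, $C$ can be taken independent of $S$ and $\varepsilon$.

It remains to return to $J$ and $X$. For $c\in J$, the element
$$\partial(m,y)(c)=M_mM_cy-M_{m\circ c}y$$
depends weak$^*$-continuously on $m\in N$. When $m\in J$, it also depends weak$^*$-continuously on $y\in Y$. Let $\mathcal K\subset X^S$ be the convex set of restrictions to $S$ of the inner derivations $J\to X$ of weight at most $C$. By Goldstine's theorem, $\partial'|_S$ lies in the weak$^*$ closure of $\mathcal K$ in $Y^S$. By the Hahn--Banach theorem, $D|_S$ has the same distance from $\mathcal K$ as from this closure. So that distance is less than $\varepsilon$.
\end{proof}

For the converse we test amenability on a single module.

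\begin{proposition}\label{p nec}
Let $\psi:J\to B$ be a unital Jordan $^*$-homomorphism whose range generates the C$^*$-algebra $B$. If every bounded derivation from $J$ into a Banach Jordan module is approximately inner, then $B$ has the QTS property. If $J$ is Jordan amenable, then $B$ is also nuclear.
\end{proposition}

\begin{proof}
Let $X$ be the kernel of $\mu$ in the projective tensor product $B\widehat\otimes B$, regarded as a Jordan $J$-module through $\psi$. Define $Da=\psi(a)\otimes1-1\otimes\psi(a)$, and suppose that $D$ is the limit of inner derivations $\partial_\lambda$. By \eqref{eq assoc}, $\partial_\lambda(c)=[w_\lambda,\psi(c)]$, where $w_\lambda\in X$ is a finite sum of commutators $[\psi(a),x]$. The map $\mu^{op}(x\otimes y)=yx$ vanishes on such commutators. Hence $d_\lambda=1\otimes1+w_\lambda$ satisfies
$$\mu(d_\lambda)=\mu^{op}(d_\lambda)=1,\qquad\|b\cdot d_\lambda-d_\lambda\cdot b\|\to0\quad(b\in B_0),$$
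where $B_0$ is the dense subalgebra generated by $\psi(J)$. If the weights are bounded, $(d_\lambda)$ is a bounded approximate diagonal. Then $B$ is amenable, hence nuclear \cite{Con}.

We now make no assumption on the weights. Suppose that a non-zero quotient $Q$ of $B$ has no tracial state. By \cite[Lemma 2.1]{Haa14} there are $a_1,\dots,a_n\in Q$ with $\sum_i a_i^*a_i=1$ and $\|\sum_i a_ia_i^*\|<1$. The operator
$$x\mapsto\sum_i[a_i^*,a_ix]=x-\sum_ia_ixa_i^*$$
is invertible on $Q$. So is $x\mapsto\sum_i[b_i,a_ix]$, if the $b_i\in B_0$ have images in $Q$ close enough to $a_i^*$. Thus $1=\sum_i[b_i,x_i]$ in $Q$, for some $x_i\in Q$.

For $d=\sum_j u_j\otimes v_j\in B\widehat\otimes B$ define $\Psi_d:Q\to Q$ by $\Psi_d(x)=\sum_j v_jxu_j$. Then $\Psi_{d_\lambda}(1)=1$. On the other hand,
$$\|\Psi_{d_\lambda}([b_i,x_i])\|\le\|b_i\cdot d_\lambda-d_\lambda\cdot b_i\|\,\|x_i\|\to0,$$
which is a contradiction.
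\end{proof}

We can now prove the theorem for C$^*$-algebras. In this case the derivations involved are automatically bounded \cite{PeRu}.

\begin{theorem}\label{t Cstar}
For a unital C$^*$-algebra $A$ the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $A$ is ternary amenable.
\item $A$ is Jordan amenable.
\item $A$ is nuclear, and every triple derivation from $A$ into a Banach triple module is approximately inner.
\item $A$ is nuclear and has the QTS property.
\end{enumerate}
Moreover, every unital C$^*$-algebra without the QTS property admits a triple derivation into a Banach triple module which is not approximately inner.
\end{theorem}

\begin{proof}
Lemma \ref{l triple}, and Proposition \ref{p nec} with $B=A$, give (a)$\Leftrightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) and the last assertion.

Assume (d). Let $zA^{**}$ be the sum of the type I$_n$ summands of $A^{**}$ with $n\le11$. This algebra is elementary. Put $W=(1-z)A^{**}$. Every integer $n\geq12$ has the form $5r+4s$ with $r,s\geq0$. Also, a von Neumann algebra with no finite type I summand contains a unital copy of $M_4(\CC)$. Hence there is a unital $^*$-homomorphism $M_5(\CC)\oplus M_4(\CC)\to W$.

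Let $\cM=W\oplus W^{op}$, with $(x,y)^t=(y,x)$. Then $x\mapsto(x,x)$ identifies $W$ with $H(\cM)$. Matrix units $\epsilon_{ij}$ of $W$ give matrix units $(\epsilon_{ij},\epsilon_{ji})$ of $\cM$, so $\cM$ has a frame. The image of $A\oplus A^{op}$ in $\cM$ is nuclear, has the QTS property and contains $(1-z)A$. Proposition \ref{p suff} now gives (b).
\end{proof}

\begin{corollary}
Unital C$^*$-algebras of type I are ternary amenable, and so are the C$^*$-algebras of discrete amenable groups. A simple unital nuclear C$^*$-algebra is ternary amenable if and only if it has a tracial state. Each Cuntz algebra admits a triple derivation into a Banach triple module which is not approximately inner.
\end{corollary}

\begin{proof}
All these algebras are nuclear. A non-zero unital algebra of type I has a matrix algebra as a quotient, and hence a tracial state. On a quotient of the C$^*$-algebra of an amenable group, averaging a state over the group gives a tracial state. The Cuntz algebras have no tracial state.
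\end{proof}

\begin{remark}{\rm
Let $D$ be a triple derivation from any unital C$^*$-algebra into a Banach triple module, and let $a$ be a normal element. Apply Theorem \ref{t Cstar} to the commutative C$^*$-algebra generated by $a$ and $1$. It shows that $Da$ is a limit of values at $a$ of inner triple derivations. So approximate innerness always holds locally at normal elements. In contrast with the local-to-global theorems of \cite{Kad,John01,BFGP}, it can fail globally.}
\end{remark}

\section{Ternary amenability of unital JB$^*$-algebras}

Let $\psi:J\to C^*(J)$ be the canonical map into the \emph{universal C$^*$-algebra} of $J$ \cite[\S7.1]{HS}. Its range generates $C^*(J)$, and every Jordan $^*$-homomorphism from $J$ into a C$^*$-algebra is the composition of $\psi$ with a $^*$-homomorphism. We allow $C^*(J)=0$, and regard the zero algebra as nuclear with the QTS property.

A \emph{spin factor} is a JB$^*$-algebra $V=\CC1\oplus\mathcal H_\CC$, where $\mathcal H$ is a real Hilbert space of dimension at least two, with product
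$$(\lambda+v)\circ(\nu+w)=\lambda\nu+(v,w)+\lambda w+\nu v.$$
Here $(\cdot,\cdot)$ is the bilinear extension of the inner product. The norm of $V$ is equivalent to its Hilbert norm, with absolute constants. We say that $J$ has \emph{bounded spin dimension} if there is a finite bound on the dimensions of the spin factors which are quotients of $J$.

The next lemma is a module version of Upmeier's obstruction \cite{Upm}.

\begin{lemma}\label{l spin}
If $J$ is Jordan amenable, then it has bounded spin dimension.
\end{lemma}

\begin{proof}
Suppose not. For each $n$ there is a quotient map $\pi_n$ onto a spin factor $V_n$ whose Hilbert space contains orthonormal vectors $\xi_1,\dots,\xi_{2n}$. Let $\rho_n\xi_{2k-1}=\xi_{2k}$ and $\rho_n\xi_{2k}=-\xi_{2k-1}$, and let $\rho_n$ vanish on $1$ and on the orthogonal complement of these vectors. Then $\rho_n$ is a derivation of $V_n$. The map $Da=(\rho_n\pi_na)_n$ is a bounded derivation into the $\ell_\infty$-sum of the $J$-modules $V_n$.

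In a spin factor, for $u\in\mathcal H_\CC$,
$$\partial(\lambda+v,\nu+w)(u)=(w,u)v-(v,u)w.$$
So the $n$-th coordinate of an inner derivation of weight at most $C$ has the form $\kappa\pi_n$, where $\kappa$ has trace norm at most $\gamma C$ and $\gamma$ is an absolute constant. In particular $|\sum_{k\le n}(\kappa\xi_{2k-1},\xi_{2k})|\le\gamma C$. For $\rho_n$ the corresponding sum equals $n$. Hence $D$ is not a pointwise limit of inner derivations of weight at most $C$, for any $C$.
\end{proof}

\begin{lemma}\label{l small}
Let $zN$ be the sum of the type I$_n$ summands of $N=J^{**}$ with $n\le11$. Every finite subset of $zN$ lies in a unital elementary subalgebra of $zN$. If $J$ has bounded spin dimension, the fibres can be chosen from a finite list.
\end{lemma}

\begin{proof}
The summands with $n\neq2$ are themselves elementary \cite[\S6.4]{HS}. So we only need to consider the type I$_2$ summand, and we work in its self-adjoint part $P$. This is a direct sum of algebras of bounded measurable functions with values in real spin factors \cite[\S6.3]{HS}. Let $\mathcal Z$ be its centre. Taking scalar parts gives a normal positive $\mathcal Z$-linear projection $\tau:P\to\mathcal Z$ with
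\begin{equation}\label{eq spin}
a\circ b=\tau(a)b+\tau(b)a+\tau(a\circ b)-2\tau(a)\tau(b).
\end{equation}

Each $v\in\ker\tau$ has a polar decomposition $v=|v|u$, where $|v|\in\mathcal Z$, $u\in\ker\tau$ and $u^2$ is the support projection of $|v|$. Given a finite subset of $P$, we can therefore carry out the Gram--Schmidt process over $\mathcal Z$. It gives $u_1,\dots,u_n\in\ker\tau$ such that $u_i\circ u_j=0$ for $i\neq j$, each $u_i^2$ is a central projection, and the given set lies in $\mathcal Z+\sum_i\mathcal Zu_i$. Cut this subalgebra by the atoms of the Boolean algebra generated by the $u_i^2$. We see that its complexification is elementary. Over an atom $p$ on which exactly $d$ of the $u_i$ are non-zero, the fibre is $\CC$ if $d=0$, $\CC^2$ if $d=1$, and the spin factor of dimension $d+1$ otherwise.

Suppose that $d\geq2$. The element $p$ and the $d$ non-zero elements $pu_i$ have Gram determinant $p$ for the form $\tau(a\circ b)$. The product and $\tau$ are strongly continuous on bounded sets. By Kaplansky's density theorem, there are self-adjoint $a_0,\dots,a_d\in J$ whose images in $pP$ have non-zero Gram determinant. Choose a character $\chi$ of $\mathcal Z$ which does not vanish on that determinant.

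By \eqref{eq spin}, the Hausdorff completion of $P$ for the form $\chi\tau(a\circ b)$ is a real spin factor, and the canonical map into it is a homomorphism. The image of the self-adjoint part of $J$ is a closed unital subalgebra of dimension at least $d+1$. So $J$ has a spin quotient of dimension at least $d+1$. Bounded spin dimension thus gives a bound for $d$. After merging summands with the same fibre, only finitely many fibres can occur.
\end{proof}

\begin{theorem}\label{t JB}
For a unital JB$^*$-algebra $J$ the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $J$ is ternary amenable.
\item $J$ is Jordan amenable.
\item $C^*(J)$ is nuclear and has the QTS property, and $J$ has bounded spin dimension.
\end{enumerate}
If $C^*(J)$ is nuclear, then every bounded triple derivation from $J$ into a Banach triple module is approximately inner if and only if $C^*(J)$ has the QTS property.
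\end{theorem}

\begin{proof}
Lemma \ref{l triple} gives (a)$\Leftrightarrow$(b), and allows us to work with Jordan derivations. Proposition \ref{p nec} and Lemma \ref{l spin} give (b)$\Rightarrow$(c), and the necessity of the QTS property in the last assertion.

Now assume that $C^*(J)$ is nuclear and has the QTS property. Take $z$ as in Lemma \ref{l small}. By that lemma and Proposition \ref{p suff}, both remaining implications will follow once we verify condition (i) of that proposition. We may assume that $z\neq1$.

The algebra $(1-z)N$ has no summand of type I$_2$ or I$_3$. It is therefore a JW$^*$-algebra, and it equals $H(\cM)$ for its universal von Neumann algebra $\cM$ with the canonical antiautomorphism \cite[\S\S7.2--7.3]{HS}.

In a summand of type I$_n$, the unit is a sum of $n$ orthogonal projections which are pairwise exchanged by symmetries. For finite $n\geq12$, write $n=5r+4s$ and group these projections into five blocks of size $r$ and four blocks of size $s$. In the summands of infinite type I, and in the summand with no type I part, the unit is a sum of four projections pairwise exchanged by symmetries \cite[\S\S5.2--5.3]{HS}. Summing over all summands, we write $1-z$ as the sum of a family of five and a family of four orthogonal projections. Within each family the projections are exchanged by symmetries.

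For either family $(p_i)$, there are self-adjoint $u_j\in H(\cM)$ in the $(1,j)$ Peirce spaces with $u_j^2=p_1+p_j$, for $j\geq2$. Put $\epsilon_{11}=p_1$, $\epsilon_{j1}=u_jp_1$ and $\epsilon_{ij}=\epsilon_{i1}\epsilon_{j1}^*$. These are matrix units with $\epsilon_{ij}^t=\epsilon_{ji}$. Thus $\cM$ has a frame.

Finally, the C$^*$-subalgebra of $\cM$ generated by $(1-z)J$ is a quotient of $C^*(J)$. So it is nuclear and has the QTS property.
\end{proof}

\begin{remark}{\rm
For Jordan modules the unit is inessential. The Banach Jordan modules over a non-unital JB$^*$-algebra are exactly the unital modules over its unitization, and they have the same derivations and inner derivations. As in Lemma \ref{l triple}, Jordan amenability of a unital algebra can be tested on unital modules. So the equivalence of (b) and (c), applied to the unitization, determines all Jordan amenable JB$^*$-algebras. In particular, a non-unital C$^*$-algebra is Jordan amenable if and only if it is nuclear and each of its non-zero unital quotients has a tracial state.}
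\end{remark}

Lemma \ref{l triple} depends on the unit, and we leave the following case open.

\begin{problem}
Which JB$^*$-triples without a unitary element are ternary amenable?
\end{problem}

\end{document}
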